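\documentclass[twocolumn,nofootinbib,aps,prd]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}

\begin{document}

\title{Fundamental Dirac quasinormal mode and exact decay rate of a quantum inspired black hole with cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study analytically the massless Dirac field on the Kazakov--Solodukhin black hole with cosmological constant. In the Anti-de Sitter case we prove that, for all black hole parameters and every multipole, the potential $V_-$ with Dirichlet conditions has exactly one purely imaginary quasinormal mode with damping below $\pi T$. Every other mode, for any boundary condition that injects no flux, decays faster. The damping of this mode is also the optimal decay rate of a weighted energy in the time domain. It increases strictly with the quantum parameter and with $|\Lambda|$, and its inverse equals an explicit integral up to an error bounded independently of the multipole. In the de Sitter case we prove exponential decay of each multipole for all nonextremal black holes.
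\end{abstract}

\maketitle

\section{Introduction}

Black holes are a natural place to look for quantum effects in gravity, and these effects are often modelled by a deformation of the classical metric. An early example is the solution of Kazakov and Solodukhin \cite{KS}, in which spherically symmetric fluctuations introduce a minimal radius $a$.

The response of such a geometry to a perturbation is described by its quasinormal modes (QNMs) \cite{Berti,KZ}. The least damped one, called the fundamental mode, sets the relaxation time. In Anti-de Sitter (AdS) space this is also the thermalization time of the dual field theory \cite{HH}. Hod has conjectured that the fundamental damping rate never exceeds $\pi T$, where $T$ is the Hawking temperature \cite{Hod}.

The QNMs of the asymptotically flat Kazakov--Solodukhin solution have been computed by WKB, time-domain and spectral methods \cite{Konoplya,Batic}. For Schwarzschild--AdS, Dirac frequencies were obtained with a Dirichlet condition for one of the two partner potentials $V_\pm$ in \cite{GJ}, and with two vanishing flux conditions in \cite{WHJ}. Charged fermions were searched for instabilities in \cite{Dias}. On the rigorous side, slow decay of massive Dirac fields was established by means of quasimodes \cite{Idelon}.

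Recently, Fontana, de Oliveira, Eslam Panah and Rincon \cite{FOER} included a cosmological constant in the quantum corrected geometry and found numerically that the sampled scalar and Dirac perturbations are stable. In AdS they observed that $V_+$ and $V_-$ have different spectra. For $V_-$ they reported an oscillatory fundamental mode at $\Lambda M^2=-0.1$, and a very long-lived, purely imaginary one at $\Lambda M^2=-0.2$ and beyond. A related feature is known for planar black holes. Laia and Tong \cite{LT} found a boundary condition that produces a flat band at zero frequency, and saw numerically that at finite temperature its peak sharpens with the momentum. Such computations follow individual modes at chosen parameters, so they cannot exclude a slower one.

In this work we identify the fundamental Dirac mode in AdS for all parameters and prove that no slower mode exists. We show that the purely imaginary mode has no threshold in $\Lambda$, which corrects the picture of \cite{FOER}. We obtain the optimal decay rate in the time domain, prove that it is monotone in $a$, $\Lambda$ and the multipole, and bound it on both sides by explicit integrals.

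Our main tool is an energy whose weight solves a Riccati equation. Weights of this type were used by Bastin and Coron for hyperbolic systems on bounded intervals \cite{BC}. The resulting estimate is a complex-frequency relative of Visser's reflection bounds \cite{Visser}, and near the horizon the weight acts like a red-shift multiplier \cite{DR}. The new point is that the best weight is the reflection coefficient of an actual QNM, which makes the estimate exact.

Section \ref{sec:back} describes the geometry and Section \ref{sec:pert} the Dirac equations. The two methods are developed in Section \ref{sec:meth} and applied in Section \ref{sec:res}. Section \ref{sec:disc} contains our final remarks.

\section{Background}
\label{sec:back}

We consider the line element $-f\,dt^2+dr^2/f+r^2d\Omega^2$ with \cite{FOER}
\begin{equation}
f=\frac{\Delta}{r},\quad \Delta=z-2M-\frac{\Lambda r^3}{3},\quad z=\sqrt{r^2-a^2},
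\end{equation}
where $M>0$ and $a\geq0$. Until Section \ref{sec:dS} we take $\Lambda=-3/L^2<0$. Then $\Delta$ increases with $r$, and there is a horizon $r_h>a$ exactly when $a^3<2ML^2$. This is the only restriction we impose. The surface gravity is
\begin{equation}
\kappa=2\pi T=\frac{1}{2z(r_h)}+\frac{3r_h}{2L^2}.
\end{equation}

Besides the tortoise coordinate $x$, we use the two functions $w$ and $s$:
\begin{equation}
x=-\int_r^\infty\frac{dr}{f},\quad w=\frac{\sqrt f}{r},\quad s=\int_{r_h}^r\frac{dr}{r\sqrt f}.
\end{equation}
The exterior is $-\infty<x<0$, and $ds=w\,dx$. At the AdS boundary $w=1/L$, and $s$ reaches the finite value
\begin{equation}
I=\int_{r_h}^\infty\frac{dr}{r\sqrt f}.
\end{equation}

Two properties of $w$ will be needed. Direct differentiation gives
\begin{equation}
\frac{d\ln w}{dx}=\frac{dw}{ds}=\frac{6M-2z+a^2/z}{2r^2},
\end{equation}
which equals $\kappa$ at the horizon. The numerator decreases with $r$. Hence $dw/ds$ decreases while it is positive, and stays negative afterwards.

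It follows first that $we^{-\kappa x}$ is decreasing. Its horizon value $w_h$ is finite because the zero of $f$ is simple, so
\begin{equation}
\label{wexp}
e^{\kappa x}/L\leq w\leq w_h\,e^{\kappa x}.
\end{equation}
Second, $w(s)$ starts from zero, is concave up to its maximum and then decreases. Thus $w/s$ is decreasing, and
\begin{equation}
\label{ws}
w\geq\frac{s}{LI}.
\end{equation}

\section{Perturbations}
\label{sec:pert}

\subsection{Dirac perturbations}

With time dependence $e^{-i\omega t}$, the massless Dirac equation separates into \cite{FOER,GJ}
\begin{equation}
\mathcal G'-W\mathcal G=\omega\mathcal F,\qquad \mathcal F'+W\mathcal F=-\omega\mathcal G .
\end{equation}
Here a prime denotes $d/dx$, $W=\xi w$ and $\xi=\ell+1=1,2,\dots$. The functions $\mathcal G$ and $\mathcal F$ obey Schr\"odinger equations with the potentials $V_+=W^2+W'$ and $V_-=W^2-W'$, respectively.

For $u=\mathcal G+i\mathcal F$ and $v=\mathcal G-i\mathcal F$ the system reads
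\begin{equation}
\label{ode}
u'=Wv-i\omega u,\qquad v'=Wu+i\omega v,
\end{equation}
or, in the time domain,
\begin{equation}
\label{pde}
\partial_tu=\partial_xu-Wv,\qquad \partial_tv=-\partial_xv+Wu .
\end{equation}
So $u$ travels towards the horizon and $v$ towards the boundary. We write $S(x)=\int_{-\infty}^xW\,dy=\xi s$.

Up to and including Result \ref{r2}, we use only that $W$ is continuous on $x\le0$ and satisfies
\begin{equation}
\label{H}
c_1e^{\kappa x}\leq W\leq c_2e^{\kappa x},\qquad c_1,c_2>0 .
\end{equation}
By (\ref{wexp}), this holds with $c_1=\xi/L$ and $c_2=\xi w_h$.

\subsection{Boundary conditions}

The flux leaving through the AdS boundary is $|v|^2-|u|^2$. We call a boundary condition \emph{passive} if it injects no flux, that is, if
\begin{equation}
\label{passive}
|u|\leq|v|\quad\text{at }x=0 .
\end{equation}
This includes all the reflecting conditions $v=e^{i\theta}u$. The value $\theta=0$ is the Dirichlet condition for $V_-$, and $\theta=\pi$ is the one for $V_+$. The values $\theta=\pm\pi/2$ are the conditions of \cite{WHJ}.

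At the horizon we require an ingoing wave. Let $\gamma=-\mathrm{Im}\,\omega$ be the damping rate. For $\gamma<\kappa/2=\pi T$, including all $\gamma\le0$, the ingoing solution is $(u,v)=e^{-i\omega x}(p,q)$ with
\begin{equation}
\label{volterra}
\begin{split}
p(x)&=1+\int_{-\infty}^xWq\,dy,\\
q(x)&=\int_{-\infty}^xe^{2i\omega(x-y)}Wp\,dy .
\end{split}
\end{equation}
Appendix \ref{app} shows that the iteration of (\ref{volterra}) converges to functions analytic in $\omega$, with
\begin{equation}
\label{asym}
p=1+O(e^{2\kappa x}),\qquad q=O(e^{\kappa x})
\end{equation}
locally uniformly in $\omega$. Modes with $\gamma\geq\pi T$ will play no role, since they are more damped than the one we construct.

\section{Methods}
\label{sec:meth}

\subsection{Riccati equation on the imaginary axis}
\label{sec:ric}

Take $\omega=-i\gamma$ with $0\leq\gamma<\kappa/2$. All terms of the iteration are then positive, so
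\begin{equation}
\label{qlow}
p\geq1,\qquad q\geq\frac{c_1e^{\kappa x}}{\kappa-2\gamma}.
\end{equation}
The reflection coefficient $\rho=v/u=q/p$ is therefore positive, and by (\ref{ode}) it satisfies
\begin{equation}
\label{ric}
\rho'=W(1-\rho^2)+2\gamma\rho .
\end{equation}
A Dirichlet mode of $V_-$ corresponds to $\rho(0)=1$. A Dirichlet mode of $V_+$ would need $\rho(0)=-1$, which is impossible in this range.

We now show that $\rho(0)=1$ for exactly one $\gamma$. At $\gamma=0$ we have $\rho=\tanh S<1$. Next, (\ref{ode}) implies $(u\,\partial_\gamma v-v\,\partial_\gamma u)'=2uv$. By (\ref{asym}) and Cauchy's estimate, the bracket is $O(e^{(\kappa-2\gamma)x})$ and vanishes at the horizon. Hence
\begin{equation}
\label{drho}
\partial_\gamma\rho(x)=\frac{2}{u(x)^2}\int_{-\infty}^xuv\,dy>0 .
\end{equation}

Finally, suppose that $\gamma>0$ and $\rho(0)\leq1$. By (\ref{ric}), $\rho$ can cross the value $1$ only upwards, so $\rho<1$ for all $x<0$. Then $p'=W\rho p\leq Wp$, which gives $q(0)\leq p(0)\leq e^{S(0)}$. This contradicts (\ref{qlow}) when $\gamma$ is close to $\kappa/2$.

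There is thus a unique $\gamma_\xi\in(0,\kappa/2)$ with $\rho(0)=1$, and the root is simple by (\ref{drho}). We denote this mode by $(u_\xi,v_\xi)$ and set $\rho_\xi=v_\xi/u_\xi$. The function $\rho_\xi$ increases from $0$ to $1$.

\subsection{Weighted energy identity}

By a \emph{weight} we mean a function $\chi$ that is continuous on $x\leq0$ and $C^1$ on $x<0$, with $0<\chi<1$ for $x<0$ and $\chi(0)=1$. We also require $\chi e^{-\kappa x}$ to lie between two positive constants. By (\ref{asym}) and (\ref{qlow}), $\rho_\xi$ is a weight. For each weight we define
\begin{equation}
\label{Gamma}
\epsilon=\chi|u|^2+\frac{|v|^2}{\chi},\qquad
\Gamma=\frac{\chi'-W(1-\chi^2)}{2\chi},
\end{equation}
and $j=\chi|u|^2-|v|^2/\chi$. From (\ref{pde}),
\begin{equation*}
\partial_t\epsilon-\partial_xj=-\frac{\chi'}{\chi}\,\epsilon+2W\,\frac{1-\chi^2}{\chi}\,\mathrm{Re}(\bar uv).
\end{equation*}
Eliminating $\chi'$ in favour of $\Gamma$ completes a square:
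\begin{equation}
\label{local}
\partial_t\epsilon-\partial_xj=-2\Gamma\epsilon-W(1-\chi^2)\Big|u-\frac v\chi\Big|^2 .
\end{equation}

For an ingoing mode with $\gamma<\kappa/2$ we have $\partial_t\epsilon=-2\gamma\epsilon$. Both $\epsilon$ and $j$ are $O(e^{(\kappa-2\gamma)x})$ by (\ref{asym}). Integration over $x<0$ therefore gives
\begin{equation}
\label{mode}
2\int(\gamma-\Gamma)\,\epsilon\,dx=D+|v(0)|^2-|u(0)|^2,
\end{equation}
where $D=\int W(1-\chi^2)|u-v/\chi|^2dx\geq0$.

Applied to $(u_\xi,v_\xi)$, this identity shows that $\int(\gamma_\xi-\Gamma)\epsilon\,dx\geq0$ for every weight. We obtain the comparison rule
\begin{equation}
\label{rule}
\Gamma>\gamma_0\ \text{ on }x<0\quad\Longrightarrow\quad\gamma_\xi>\gamma_0 .
\end{equation}
By (\ref{ric}), the weight $\rho_\xi$ has $\Gamma\equiv\gamma_\xi$. Hence $\gamma_\xi$ obeys the variational principle
\begin{equation}
\label{maxmin}
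\gamma_\xi=\max_\chi\,\inf_{x<0}\Gamma(x).
\end{equation}

\section{Results}
\label{sec:res}

\subsection{AdS black holes}

\subsubsection{The fundamental mode}

\begin{result}
\label{r1}
For all $M$, $a$, $\Lambda<0$ and $\xi$, the potential $V_-$ with Dirichlet conditions has the simple QNM $\omega=-i\gamma_\xi$, with $0<\gamma_\xi<\pi T$. It is the only purely imaginary Dirichlet mode of either potential with damping below $\pi T$. Every other QNM of the same multipole, for any passive boundary condition, has $\mathrm{Im}\,\omega<-\gamma_\xi$.
\end{result}

The existence of the mode and its uniqueness for $0\le\gamma<\pi T$ were shown in Section \ref{sec:ric}. For the rest, take any QNM with $\gamma<\kappa/2$ and use $\chi=\rho_\xi$ in (\ref{mode}):
\begin{equation}
2(\gamma-\gamma_\xi)\int\epsilon\,dx=D+|v(0)|^2-|u(0)|^2 .
\end{equation}
The right side is nonnegative by (\ref{passive}), so $\gamma\geq\gamma_\xi$.

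If $\gamma=\gamma_\xi$, then $D=0$ and $v=\rho_\xi u$ everywhere. Inserting this in (\ref{ode}) gives $\rho_\xi'=W(1-\rho_\xi^2)+2i\omega\rho_\xi$. Comparison with (\ref{ric}) yields $\omega=-i\gamma_\xi$, so the mode is $(u_\xi,v_\xi)$. This proves Result \ref{r1}.

In particular, $V_+$ and $V_-$ are never isospectral in AdS, and the slowest Dirichlet mode always belongs to $V_-$.

\subsubsection{Decay in the time domain}

Let $E(t)=\int\epsilon\,dx$ be the energy with weight $\rho_\xi$. It controls the ordinary norm outside the horizon, since $\int_{x_1}^0(|u|^2+|v|^2)dx\leq E/\rho_\xi(x_1)$ for any $x_1<0$. We also define
\begin{equation*}
C(t)=\int(v_\xi u+u_\xi v)\,dx,\qquad N=2\int u_\xi v_\xi\,dx .
\end{equation*}

\begin{result}
\label{r2}
Every $C^1$ solution of (\ref{pde}) that obeys (\ref{passive}) and initially vanishes near the horizon satisfies
\begin{equation}
\label{upper}
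E(t)\leq e^{-2\gamma_\xi t}E(0),\qquad t\geq0 .
\end{equation}
With the Dirichlet condition for $V_-$ it also satisfies
\begin{equation}
\label{lower}
E(t)\geq e^{-2\gamma_\xi t}\,|C(0)|^2/N .
\end{equation}
\end{result}

Since signals travel at unit speed, the solution vanishes near $x=-\infty$ at every time. Integrating (\ref{local}) gives
\begin{equation*}
\frac{dE}{dt}=-2\gamma_\xi E-D+|u(t,0)|^2-|v(t,0)|^2\leq-2\gamma_\xi E,
\end{equation*}
which proves (\ref{upper}).

For (\ref{lower}), we differentiate $C$ and integrate by parts. The boundary term $v_\xi u-u_\xi v$ vanishes at $x=0$, and (\ref{ode}) leaves $dC/dt=-\gamma_\xi C$. Now $v_\xi u+u_\xi v=\rho_\xi u_\xi u+v_\xi v/\rho_\xi$. So $C$ is the scalar product of the solution with the mode in the norm $E$, and $N$ is the energy of the mode. The Cauchy--Schwarz inequality $|C(t)|^2\leq NE(t)$ gives (\ref{lower}).

For this boundary condition, the rate $\gamma_\xi$ is therefore exact for all data with $C(0)\neq0$.

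\subsubsection{Influence of the quantum parameter}

\begin{result}
\label{r3}
With the other parameters fixed, $\gamma_\xi$ is strictly increasing in $a$, strictly increasing in $|\Lambda|$, and strictly decreasing in $\xi$.
\end{result}

Consider two problems, 1 and 2. We identify their exteriors through a common radial label that is a regular coordinate at both horizons. Suppose that at equal labels
\begin{equation}
\label{cmp}
dx_2\leq dx_1,\qquad W_2\,dx_2<W_1\,dx_1 .
\end{equation}
The function $\chi=\rho^{(1)}_\xi$ vanishes like $\sqrt{r-r_h}$ in both geometries, so it is a weight for problem 2. By (\ref{ric}) and (\ref{Gamma}), its $\Gamma$ in problem 2 is
\begin{equation*}
\Gamma=\gamma^{(1)}\frac{dx_1}{dx_2}+\frac{1-\chi^2}{2\chi}\Big(W_1\frac{dx_1}{dx_2}-W_2\Big)>\gamma^{(1)} .
\end{equation*}
Rule (\ref{rule}) then gives $\gamma^{(2)}>\gamma^{(1)}$. It remains to find a suitable label in each case. For $\xi$, the label $x$ itself works.

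For $a$ we use the label $\Delta\in(0,\infty)$. With $B=1/z+3r/L^2$,
\begin{equation}
\label{labela}
dx=\frac{d\Delta}{B\Delta},\qquad w\,dx=\frac{d\Delta}{B\,r^{3/2}\sqrt\Delta}.
\end{equation}
At fixed $\Delta$, $M$ and $L$, the sum $z+r^3/L^2$ is fixed, while $r^2-z^2=a^2$. Raising $a$ therefore raises $r$ and lowers $z$. Both changes raise $B$, and (\ref{cmp}) holds.

For $\Lambda$ we use the label $y=r_h/r\in(0,1)$. Put $b=a/r_h$ and $\lambda=r_h^2/L^2=2M/r_h-\sqrt{1-b^2}$. Then $w^2=P/r_h^2$ with
\begin{equation}
\label{P}
P=y^2\sqrt{1-b^2y^2}-y^3\sqrt{1-b^2}+\lambda(1-y^3),
\end{equation}
and $dx=r_h|dy|/P$, $w\,dx=|dy|/\sqrt P$. Raising $|\Lambda|$ lowers $r_h$. It thus raises $\lambda$ and does not lower $b$. Since
\begin{equation*}
\frac{\partial P}{\partial (b^2)}=\frac{y^3}{2}\bigg[\frac1{\sqrt{1-b^2}}-\frac{y}{\sqrt{1-b^2y^2}}\bigg]>0,
\end{equation*}
$P$ increases and (\ref{cmp}) holds again. This proves Result \ref{r3}.

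\subsubsection{The lifetime}

The lifetime of the mode is determined, up to a bounded error, by the integral
\begin{equation}
K_\xi=2\int_{r_h}^\infty\frac{\sinh(2\xi s)}{f}\,dr=2\int_0^I\frac{\sinh(2\xi s)}{w}\,ds .
\end{equation}

\begin{result}
\label{r4}
For all parameters and all $\xi$,
\begin{equation}
\label{life}
K_\xi<\frac1{\gamma_\xi}<K_\xi+2LI .
\end{equation}
For a fixed geometry and $\xi\to\infty$,
\begin{equation}
\label{eik}
\gamma_\xi=\frac{2\xi}{L}e^{-2\xi I}\bigg[1+\frac1{4\xi^2}-\frac{3M}{4L\xi^3}+O(\xi^{-4})\bigg].
\end{equation}
For fixed $a$, $L$, $\xi$ and $M\to\infty$, we have $\gamma_\xi/\pi T\to1$.
\end{result}

To prove (\ref{life}), set $\zeta=(1-\rho_\xi)/(1+\rho_\xi)$. Equation (\ref{ric}) becomes $\zeta'=-2W\zeta-\gamma_\xi(1-\zeta^2)$. The function $m=1-e^{2S}\zeta$ is $O(e^{\kappa x})$, equals $1$ at $x=0$, and satisfies $m'=\gamma_\xi e^{2S}(1-\zeta^2)>0$. Hence $0<m\leq1$. With $k(x)=2\int_{-\infty}^x\sinh2S\,dy$, we can write
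\begin{equation}
\label{meq}
m'=\gamma_\xi k'+\gamma_\xi e^{-2S}m(2-m).
\end{equation}
The last term is positive and $k(0)=K_\xi$. Integration gives $1>\gamma_\xi K_\xi$, which is the first inequality.

For the second, we use (\ref{ws}) and $\sinh t\leq t\cosh t$:
\begin{equation*}
k\leq2LI\int_0^s\frac{\sinh2\xi\tilde s}{\tilde s}\,d\tilde s\leq2LI\sinh2\xi s=LI\,k' .
\end{equation*}
Let $\beta=2LI\gamma_\xi$. If $\beta\geq1$ there is nothing to prove. Otherwise $\bar m=\gamma_\xi k/(1-\beta)$ satisfies
\begin{equation*}
\bar m'=\gamma_\xi k'+\beta\bar m'\geq\gamma_\xi k'+2\gamma_\xi\bar m,
\end{equation*}
whereas (\ref{meq}) gives $m'<\gamma_\xi k'+2\gamma_\xi m$. So $e^{-2\gamma_\xi x}(m-\bar m)$ is strictly decreasing. It tends to zero at the horizon, because $m$ and $\bar m$ are $O(e^{\kappa x})$ and $2\gamma_\xi<\kappa$. Hence $1=m(0)<\bar m(0)$, which is the second inequality.

For (\ref{eik}), put $\sigma=I-s$. Near the boundary, $w^2=L^{-2}+r^{-2}-2Mr^{-3}+O(r^{-4})$ and $\sigma=L/r+O(r^{-3})$, so
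\begin{equation*}
\frac1w=L\Big[1-\frac{\sigma^2}2+\frac ML\sigma^3+O(\sigma^4)\Big].
\end{equation*}
By (\ref{ws}), the region $s<I/2$ contributes only $O(\xi e^{\xi I})$ to $K_\xi$. Watson's lemma applied to the remainder gives
\begin{equation*}
K_\xi=\frac{Le^{2\xi I}}{2\xi}\bigg[1-\frac1{4\xi^2}+\frac{3M}{4L\xi^3}+O(\xi^{-4})\bigg],
\end{equation*}
and (\ref{eik}) follows from (\ref{life}).

For large black holes, we insert $\chi=e^{\kappa x}$ in (\ref{maxmin}) and use (\ref{wexp}). This gives
\begin{equation}
\label{hod}
\pi T-\tfrac12\xi w_h\leq\gamma_\xi<\pi T .
\end{equation}
Since $d\ln w/dx=-P_y/(2r_h)$, where $P_y=\partial P/\partial y$, we have
\begin{equation*}
\ln(Lw_h)=\int_0^1\frac{P_y(y)-P_y(1)}{2P(y)}\,dy .
\end{equation*}
As $M\to\infty$, $\lambda\to\infty$ and $b\to0$. By (\ref{P}), the numerator is at most a constant times $\lambda(1-y)$, and $P\geq\lambda(1-y)$. So $w_h$ stays bounded while $T\to\infty$, which completes the proof.

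Hod's bound thus holds for this spectrum in every multipole, and the constant $\pi$ cannot be lowered. Note also that $I$ strictly decreases with $a$, by (\ref{labela}). The ratio $\gamma_\xi(a)/\gamma_\xi(0)\sim e^{2\xi[I(0)-I(a)]}$ therefore grows exponentially with the multipole for any $a>0$.

\subsubsection{Comparison with numerical spectra}

A closed-form bound follows from $w^2\leq\bar w^2\equiv L^{-2}+(27M^2)^{-1}$. Using this in (\ref{life}) and in $I=\int dr/(r^2w)$, we find
\begin{equation}
\label{crude}
\gamma_\xi<\frac{\xi\bar w}{2\sinh^2(\xi I)},\qquad I\geq\frac1{r_h\bar w}.
\end{equation}

Table I of \cite{FOER} has $M=1$, $\Lambda=-0.1$, $\xi=2$ and $a\leq0.8$. There $r_h<2$ and $\bar w<0.266$, so $\xi I>3.75$ and
\begin{equation}
\gamma_2<6\times10^{-4}.
\end{equation}
The oscillatory modes listed as fundamental for $V_-$ have damping rates above $0.027$. The true fundamental mode is purely imaginary and lives more than forty times longer. By Result \ref{r3}, it is even longer lived than at $\Lambda=-0.2$, where it was detected.

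At $\Lambda=-0.2$ and $a=0$, the elliptic integral $I$ is about $2.37$. The displayed terms of (\ref{eik}) then give roughly $8\times10^{-5}$ for $\xi=2$, to be compared with $8.9\times10^{-5}$ in Table II of \cite{FOER}. The growth with $a$ seen in that table is an instance of Result \ref{r3}.

\subsection{dS black holes}
\label{sec:dS}

Now let $\Lambda>0$, with two nondegenerate horizons $a<r_h<r_c$ of temperatures $T_h$ and $T_c$. The tortoise coordinate covers the real line, and we place its origin at any point between the horizons.

The half-line $x\leq0$ satisfies (\ref{H}) with $\kappa=2\pi T_h$. The map $x\to-x$, $(u,v)\to(v,-u)$ preserves the form of (\ref{pde}). It turns the other half-line into a problem of the same type with $\kappa=2\pi T_c$, and outgoing waves into ingoing ones. Let $\gamma_\pm>0$ and $E_\pm$ be the rates and energies of the two halves, and set $\gamma_*=\min(\gamma_+,\gamma_-)$.

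\begin{result}
For all such $M$, $a$, $\Lambda$ and every $\xi$, the energy $E_++E_-$ of a $C^1$ solution with compactly supported data decays at least as fast as $e^{-2\gamma_*t}$. All QNMs have $\mathrm{Im}\,\omega\leq-\gamma_*$. No purely imaginary QNM has damping below $\pi\min(T_h,T_c)$.
\end{result}

The first statement follows by adding the two integrated identities (\ref{local}), whose boundary terms at $x=0$ cancel. For the second, any mode has either $|u|\leq|v|$ or $|v|\leq|u|$ at $x=0$. It is thus passive for one of the halves, and Result \ref{r1} applies. For the third, take $0<\gamma<\pi\min(T_h,T_c)$ on the imaginary axis. By Section \ref{sec:ric}, the ingoing solution has $v/u>0$ and the outgoing one has $-u/v>0$, so they cannot match.

\section{Discussion and final remarks}
\label{sec:disc}

We have determined the slowest Dirac relaxation of the quantum corrected AdS black hole over all passive boundary conditions. It is governed by one purely imaginary mode of $V_-$, which exists for all parameters. Its rate is the exact decay rate of a weighted energy and increases with the quantum parameter.

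The origin of the mode is simple. The static solution $\mathcal F=e^{-S}$, $\mathcal G=0$ misses the Dirichlet condition only by $e^{-\xi I}$, and a damping of order $e^{-2\xi I}$ compensates for this. It is the spherical counterpart of the flat band of \cite{LT}. Since $\gamma_\xi\to0$ as $\xi\to\infty$, no exponential rate is uniform in the multipole for this boundary condition.

Results \ref{r1} and \ref{r2} rely only on (\ref{H}), so they hold for any static nonextremal AdS black hole whose Dirac equation has the form (\ref{pde}). For a charged field, $\partial_t$ is replaced by $\partial_t+i\Phi(x)$ with $\Phi$ real, and $\Phi$ drops out of (\ref{local}). The bound (\ref{upper}) therefore holds for any field charge, with the rate $\gamma_\xi$ of the neutral field on the same metric. This excludes charged Dirac instabilities in the massless case, with a definite decay rate.

Some questions remain. For boundary conditions other than $\theta=0$, we obtain a lower bound on the damping but not its exact value. The de Sitter rate $\gamma_*$ is also only a lower bound, and at large $\xi$ it lies far below the WKB values of \cite{FOER}. We have not treated the scalar field, whose potential diverges at the AdS boundary and requires a different weight.

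\appendix

\section{Convergence of the horizon expansion}
\label{app}

Set $p_0=1$, and define $q_n$ from $p_n$ and $p_{n+1}$ from $q_n$ by the two integrals in (\ref{volterra}). The kernel has modulus $e^{2\gamma(x-y)}$. If $|p_n|\leq A_ne^{2n\kappa x}$, then (\ref{H}) gives
\begin{equation}
|q_n|\leq\frac{c_2A_n\,e^{(2n+1)\kappa x}}{(2n+1)\kappa-2\gamma}.
\end{equation}
It follows that $|p_{n+1}|\leq A_{n+1}e^{(2n+2)\kappa x}$ with
\begin{equation}
A_{n+1}=\frac{c_2^2A_n}{(2n+2)\kappa\,[(2n+1)\kappa-2\gamma]} .
\end{equation}
Hence $p=\sum p_n$ and $q=\sum q_n$ converge uniformly for $x\leq0$ and for $\omega$ in compact subsets of $\mathrm{Im}\,\omega>-\kappa/2$. The sums are analytic in $\omega$, solve (\ref{volterra}) and obey (\ref{asym}). For $\mathrm{Im}\,\omega>0$ they give the solution that decays at the horizon, so for the other frequencies they give its analytic continuation, the ingoing solution.

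\end{document}
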